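\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A tagged particle with bond disorder]{A short proof of the
quenched nonequilibrium central limit theorem for a tagged particle in
the exclusion process with bond disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jara and Landim showed that a tagged particle in the one-dimensional
symmetric exclusion process with i.i.d.\ elliptic conductances, started
from a smooth density profile, has Gaussian fluctuations in almost every
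environment. We give a short, self-contained proof, which includes the
joint laws at different times and their covariances. It rests on the
linear equation satisfied by the height function, and uses neither the
density fluctuation field nor decay rates for correlations. It applies
to every elliptic environment whose resistances obey a law of large
numbers, and to profiles which are only almost everywhere continuous.
\end{abstract}

\maketitle

\section{Introduction}

Particles which move on a line and cannot pass each other fluctuate much
less than free ones. For the nearest-neighbor symmetric exclusion
process in equilibrium, Arratia \cite{A} showed that the displacement of
a tagged particle at time $N^2$ is asymptotically Gaussian and of order
$\sqrt N$. See also \cite{RV, DF, PS}.

Jara and Landim extended this theorem to nonequilibrium initial states,
first for constant rates \cite{JL1} and then in a quenched environment
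of random conductances \cite{JL2}. The proof in \cite{JL2} begins with
sharp bounds on the $n$-point correlation functions. These yield the
convergence of a corrected, distribution-valued density field to a
generalized Ornstein--Uhlenbeck process. The current is then
approximated by this field with the help of space-time correlation
bounds, and the tagged particle is recovered from the two.

A different approach to Gaussian limits came from the strong Rayleigh
property \cite{BBL}. Liggett \cite{L} and Vandenberg-Rodes \cite{V} used
it to prove central limit theorems for the current, the latter also with
bond disorder. These results concern a single time and normalize by the
exact standard deviation. They do not give the joint laws or the
covariances of \cite{JL2}. For constant rates, the joint fluctuations of
the current and the occupation time were obtained in \cite{EFX}, again
by means of correlation estimates.

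In this article we prove the main result of \cite{JL2} (Theorem 2.3 in
the arXiv version) directly, under weaker assumptions. Only textbook
facts on martingales and weak convergence are used without proof.

The argument is as follows. The tagged particle sits where the height
function changes sign. The height function solves a closed linear
equation, so by Duhamel's formula it is \emph{exactly} a sum of
independent variables plus the terminal value of a martingale with small
jumps. All that is needed, then, is a law of large numbers for the
bracket of this martingale. This follows from local equilibrium, with no
rate of convergence, and from a local limit theorem for one random walk.
Local equilibrium is in turn a consequence of the same martingale
central limit theorem, applied to finitely many stirring particles.

The ingredients have well-known sources. The passage from currents to
the tagged particle is that of \cite{RV, JL1, JL2}. Nagy \cite{Nag} and
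Faggionato \cite{F} applied Duhamel's formula to the occupation
variables of this model, and showed that the martingale is negligible on
the hydrodynamic scale. Splitting a height into an initial and a
dynamical part through a dual walk is the method used for linear
interfaces in \cite{BRS, SZ}. The stirring construction is due to Harris
\cite{H}, and deducing local equilibrium from the asymptotic
independence of stirring particles is classical for constant rates
\cite{DP}. Harmonic coordinates appear in \cite{KK, F, JL2}, and Section
\ref{sec:kernel} uses the energy argument of Nash \cite{Nash}. What we
add is the observation that, put together at the level of the height
function, these tools suffice.

\section{Main results}
\label{sec:main}

Sums are oriented: $\sum_{y=a}^{a-1}=0$, and
$\sum_{y=a}^{b}=-\sum_{y=b+1}^{a-1}$ if $b<a-1$. Fix an environment
$\{\xi_x : x\in\Z\}$ and let $\psi(x)=\sum_{y=0}^{x-1}\xi_y^{-1}$. We
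assume throughout that, for some $\eps>0$ and $\gamma>0$,
\begin{equation}
\label{env}
\eps\le \xi_x\le \eps^{-1}\quad\text{for all $x$}\;,\qquad
\lim_{|x|\to\infty}\frac{\psi(x)}{x}=\gamma\;.
\end{equation}
If the $\xi_x$ are i.i.d.\ with values in $[\eps,\eps^{-1}]$, as in
\cite{JL2}, then \eqref{env} holds almost surely with
$\gamma=E[\xi_0^{-1}]$. Fix also a profile $\rho_0:\R\to[0,1]$ which is
continuous at almost every point.

For $N\ge1$, let $\eta_0(x)$, $x\in\Z$, be independent Bernoulli
variables, with mean $\rho_0(x/N)$ for $x\ne0$ and with $\eta_0(0)=1$.
Let $\cN_x$, $x\in\Z$, be independent Poisson processes of rates
$N^2\xi_x$, independent of $\eta_0$, and set
$\tN_x(t)=\cN_x(t)-N^2\xi_xt$. When $\cN_x$ rings, the contents of the
sites $x$ and $x+1$ are exchanged. The resulting configuration $\eta_t$
is the exclusion process with bond disorder $\xi$, on the diffusive time
scale. We write $\PP$, $\E$ for probability and expectation, the
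environment being fixed, and put $\rho^N_t(x)=\E[\eta_t(x)]$.

For $t>0$, let $p_t(v,\cdot)$ be the Gaussian density with mean $v$ and
variance $2t/\gamma$. Thus $\rho(t,v)=\int p_t(v,w)\rho_0(w)\,dw$ solves
$\partial_t\rho=\gamma^{-1}\partial_v^2\rho$. The first result is local
equilibrium.

\begin{theorem}
\label{t1}
Fix $t>0$. Let $x_1,\dots,x_k$ be distinct sites, depending on $N$, such
that $x_i/N\to v_i$. The limits $v_i$ may coincide. Then
\[
\lim_{N\to\infty}\E\Big[\prod_{i=1}^k\eta_t(x_i)\Big]
=\prod_{i=1}^k\rho(t,v_i)\;.
\]
\end{theorem}

Let $J_t$ be the net number of particles which have crossed from $-1$ to
$0$ by time $t$. The \emph{height function} is
\[
H_t(x)=J_t-\sum_{y=0}^{x}\eta_t(y)\;,\qquad x\in\Z\;.
\]
Set $\chi(\alpha)=\alpha(1-\alpha)$ and, for $t>0$,
\[
\beta_{t,v}(w)=\int_{-\infty}^w p_t(v,z)\,dz-\one\{w\ge0\}\;,\qquad
h(t,v)=\int_\R\beta_{t,v}(w)\,\rho_0(w)\,dw\;.
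\]

\begin{theorem}
\label{t2}
For $1\le i\le k$, fix $t_i>0$ and let $n_i$ be sites, depending on $N$,
such that $n_i/N\to v_i$. Then $N^{-1}\E[H_{t_i}(n_i)]\to h(t_i,v_i)$,
and the vector with coordinates
$N^{-1/2}\{H_{t_i}(n_i)-\E[H_{t_i}(n_i)]\}$ converges in law to a
centered Gaussian vector $(Y_1,\dots,Y_k)$ with
\begin{equation}
\label{cov}
\begin{split}
E[Y_iY_j]&=\int_\R\beta_{t_i,v_i}(w)\,\beta_{t_j,v_j}(w)\,
\chi(\rho_0(w))\,dw\\
&\quad+\frac2\gamma\int_0^{t_i\wedge t_j}dr\int_\R
p_{t_i-r}(v_i,w)\,p_{t_j-r}(v_j,w)\,\chi(\rho(r,w))\,dw\;.
\end{split}
\end{equation}
\end{theorem}

Let $X^N_t$ be the position of the particle which starts at the origin.
It crosses an adjacent bond when that bond rings and its other end is
empty. As in \cite{JL2}, the microscopic centering is the integer
$u^N_t$ such that
\begin{equation}
\label{uN}
\sum_{x=0}^{u^N_t}\rho^N_t(x)\;\le\;
N^2\xi_{-1}\int_0^t\{\rho^N_s(-1)-\rho^N_s(0)\}\,ds
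\;<\;\sum_{x=0}^{u^N_t+1}\rho^N_t(x)\;,
\end{equation}
and the macroscopic position $u_t$, $t>0$, is the solution of
\begin{equation}
\label{u}
\int_0^{u_t}\rho(t,v)\,dv=-\frac1\gamma\int_0^t(\partial_v\rho)(s,0)\,ds\;.
\end{equation}
Since $\partial_vh=-\rho$, $\partial_th=-\gamma^{-1}\partial_v\rho$ and
$h(0+,0)=0$, equation \eqref{u} says that $h(t,u_t)=0$. Unless $\rho_0$
vanishes almost everywhere, $\rho(t,\cdot)$ is positive and $h(t,\cdot)$
decreases strictly from $\int_{-\infty}^0\rho_0$ to
$-\int_0^\infty\rho_0$. Hence \eqref{u} determines $u_t$ if and only if
\begin{equation}
\label{mass}
\int_{-\infty}^0\rho_0(w)\,dw>0\qquad\text{and}\qquad
\int_0^\infty\rho_0(w)\,dw>0\;,
\end{equation}
infinite values being allowed. This condition is therefore implicit in
the statement of \cite{JL2}. Let $W^N_t=(X^N_t-u^N_t)/\sqrt N$.

\begin{theorem}
\label{t3}
Assume \eqref{env} and \eqref{mass}. For each $t\ge0$, \eqref{uN} has a
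unique solution when $N$ is large. For all $0\le t_1<\dots<t_k$, the
vector $(W^N_{t_1},\dots,W^N_{t_k})$ converges in law to a centered
Gaussian vector $(W_{t_1},\dots,W_{t_k})$, where $W_0=0$ and, for
$0<s\le t$,
\begin{align*}
\rho(s,u_s)\rho(t,u_t)\,E[W_sW_t]
&=\int_{-\infty}^0P[Z_s\le w]\,P[Z_t\le w]\,\chi(\rho_0(w))\,dw\\
&\quad+\int_0^\infty P[Z_s\ge w]\,P[Z_t\ge w]\,\chi(\rho_0(w))\,dw\\
&\quad+\frac2\gamma\int_0^sdr\int_\R
p_{t-r}(u_t,w)\,p_{s-r}(u_s,w)\,\chi(\rho(r,w))\,dw\;.
\end{align*}
Here $Z_t$ has density $p_t(u_t,\cdot)$.
\end{theorem}

In \cite{JL2} the variable $Z_t$ is written $u_t+B^0_{t/\gamma}$. To
agree with the heat equation of that paper, the Brownian motion $B^0$
must be taken with generator $\partial_v^2$, as it is here. For
$\rho_0\equiv\alpha$ one then finds the equilibrium value
$E[W_t^2]=2\alpha^{-1}(1-\alpha)\sqrt{t/(\pi\gamma)}$.

Below, $C$ denotes constants which do not depend on $N$. Martingales
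refer to the filtration generated by $\eta_0$ and the Poisson processes.

\section{Local equilibrium}
\label{sec:loc}

This section contains the proof of Theorem \ref{t1}. We rely on two
standard lemmas, whose proofs are recalled at the end of the section.
The first is a form of the martingale central limit theorem.

\begin{lemma}
\label{mclt}
Fix $T>0$. For each $N$, let $a_x(r)$, $x\in\Z$, be real predictable
processes, and set
\[
M=\sum_x\int_0^Ta_x(r)\,d\tN_x(r)\;,\qquad
V=\int_0^T\sum_xN^2\xi_x\,a_x(r)^2\,dr\;.
\]
Suppose that $\sum_x|a_x(r)|\le\delta_N$ for constants $\delta_N\to0$,
that $V\le C$, and that $V$ converges in probability to a constant
$\sigma^2$. Then, for any real random variables $I=I_N(\eta_0)$,
\[
\E[e^{\ii(I+M)}]-e^{-\sigma^2/2}\,\E[e^{\ii I}]\longrightarrow0\;.
\]
\end{lemma}

\begin{lemma}
\label{map}
Let $U_N$ be random points of $\Z^k$ such that $U_N/N$ converges in law
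to a vector $U$ with a density. Let $F_N:\Z^k\to\R$ be uniformly
bounded. Suppose that, for almost every $w\in\R^k$, $F_N(y_N)\to F(w)$
whenever $y_N/N\to w$. Then $E[F_N(U_N)]\to E[F(U)]$.
\end{lemma}

Place a label at each site, and exchange the labels at $x$ and $x+1$ at
every ring of $\cN_x$. Let $S_t(x)$ be the position at time $t$ of the
label which started at $x$. Then $S_t$ is a random permutation of $\Z$,
and $\eta_t(S_t(x))=\eta_0(x)$. Each label performs a random walk with
generator $N^2\mathcal L$, where
\[
\mathcal Lf(x)=\xi_x\{f(x+1)-f(x)\}-\xi_{x-1}\{f(x)-f(x-1)\}\;.
\]

\begin{proposition}
\label{stir}
In the setting of Theorem \ref{t1}, $(S_t(x_1),\dots,S_t(x_k))/N$
converges in law to a vector with density $\prod_ip_t(v_i,w_i)$.
\end{proposition}

\begin{proof}
Write $S^i_r=S_r(x_i)$ and $m^i_r=\psi(S^i_r)/N$. A ring of $\cN_x$ at
time $r$ changes $m^i$ by
\[
a^i_x(r)=\frac1{N\xi_x}\big(\one\{S^i_{r-}=x\}-\one\{S^i_{r-}=x+1\}\big)\;.
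\]
Since $\sum_x\xi_xa^i_x=0$, we have
$m^i_t-m^i_0=\sum_x\int_0^ta^i_x\,d\tN_x$. The brackets
$V^{ij}=\int_0^t\sum_xN^2\xi_xa^i_xa^j_x\,dr$ of these martingales
satisfy
\[
V^{ii}=\int_0^tc(S^i_r)\,dr\;,\qquad
|V^{ij}|\le\eps^{-1}T^{ij}\quad(i\ne j)\;,
\]
where $c(x)=\xi_{x-1}^{-1}+\xi_x^{-1}$ and $T^{ij}$ is the time in
$[0,t]$ during which $|S^i_r-S^j_r|=1$. In particular the brackets are
bounded. As $|\psi(x)|\ge\eps|x|$, it follows that
\begin{equation}
\label{mom}
\E[(m^i_r-m^i_0)^2]\le C\;,\qquad \E[(S^i_r)^2]\le CN^2\;,
\qquad 0\le r\le t\;.
\end{equation}

We first show that $V^{ij}\to0$ in $L^1$ for $i\ne j$. The martingale
$G=m^i-m^j$ never vanishes, and it changes sign only when the two labels
are exchanged with each other. If this happens across $\{x,x+1\}$, then
$G$ jumps between the values $\pm(N\xi_x)^{-1}$. Therefore
\[
|G_t|-|G_0|=\int_0^t\operatorname{sgn}(G_{r-})\,dG_r
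+\sum_x\int_0^t\frac2{N\xi_x}\,
\one\big\{\{S^i_{r-},S^j_{r-}\}=\{x,x+1\}\big\}\,d\cN_x(r)\;.
\]
Taking expectations, $2N\,\E[T^{ij}]\le\E|G_t-G_0|\le C$ by \eqref{mom}.

Next we show that $V^{ii}\to2\gamma t$ in $L^1$. Define $\phi$ by
$\phi(0)=0$ and
\[
\xi_x\{\phi(x+1)-\phi(x)\}=\psi(x)+\psi(x+1)-2\gamma x\;,
\]
so that $\mathcal L\phi=c-2\gamma$. By \eqref{env} the right side is
$o(|x|)$. Hence, for each $\delta>0$, there is $C_\delta$ such that
$|\phi(x)|+|\phi(x\pm1)-\phi(x)|^2\le\delta x^2+C_\delta$ for all $x$.
By Dynkin's formula,
\[
V^{ii}-2\gamma t=N^{-2}\{\phi(S^i_t)-\phi(x_i)\}-R_t\;,
\]
where $R$ is a martingale with
$\E[R_t^2]\le 2\eps^{-1}N^{-2}\int_0^t\E[\delta(S^i_r)^2+C_\delta]\,dr$.
By \eqref{mom}, $\limsup_N\E|V^{ii}-2\gamma t|\le C(\delta+\sqrt\delta)$
with $C$ independent of $\delta$, which proves the claim.

Apply Lemma \ref{mclt} with $I=0$ and $a_x=\sum_i\theta_ia^i_x$, for
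$\theta\in\R^k$. It shows that the variables $m^i_t-m^i_0$ converge
jointly to independent centered Gaussians of variance $2\gamma t$. To
finish, note that $m^i_0\to\gamma v_i$ and that
$m^i_t-\gamma S^i_t/N\to0$ in probability, by \eqref{env} and
\eqref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Reading the Poisson processes backwards from time $t$ preserves their
law and turns $S_t$ into $S_t^{-1}$. Since
$\eta_t(x)=\eta_0(S_t^{-1}(x))$ and the coordinates of $\eta_0$ are
independent,
\[
\E\Big[\prod_i\eta_t(x_i)\Big]=\E\Big[\prod_i\rho^N_0(S_t(x_i))\Big]\;.
\]
If $w\ne0$ is a continuity point of $\rho_0$ and $y_N/N\to w$, then
$\rho^N_0(y_N)\to\rho_0(w)$. The theorem now follows from Proposition
\ref{stir} and Lemma \ref{map}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mclt}]
Let $M_t$ be the stochastic integral up to time $t$, and let
\[
\Psi_t=\int_0^t\sum_xN^2\xi_x\,(e^{\ii a_x}-1-\ii a_x)\,dr\;.
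\]
By Taylor's formula, $|\Psi_t|\le V/2$ and $|\Psi_T+V/2|\le\delta_NV$.
The process $L_t=\exp\{\ii M_t-\Psi_t\}$ is bounded and satisfies
$dL_t=L_{t-}\sum_x(e^{\ii a_x}-1)\,d\tN_x$. It is thus a martingale, and
$\E[e^{\ii I}]=\E[e^{\ii(I+M)}e^{-\Psi_T}]$. By bounded convergence,
$e^{-\Psi_T}\to e^{\sigma^2/2}$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{map}]
By Skorokhod's representation we may assume that $U_N/N\to U$ almost
surely. Then $F_N(U_N)\to F(U)$ almost surely and boundedly.
\end{proof}

\section{Fluctuations of the height function}
\label{sec:height}

We turn to Theorem \ref{t2}. Let $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$. For
every $x$ we have $H_t(x-1)-H_t(x)=\eta_t(x)$. A ring of $\cN_x$ changes
the height at $x$ only, by the amount $\eta(x)-\eta(x+1)=\Delta H(x)$.
Hence
\begin{equation}
\label{she}
dH_r(x)=N^2\xi_x\,\Delta H_r(x)\,dr
+\{\eta_{r-}(x)-\eta_{r-}(x+1)\}\,d\tN_x(r)\;.
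\end{equation}
The operator $N^2\xi_x\Delta$ generates the walk which jumps from $x$ to
each neighbor at rate $N^2\xi_x$. Let $q_t(n,x)$ be its transition
probability. By \eqref{she} and the forward equation for $q$, the drift
of $r\mapsto\sum_xq_{t-r}(n,x)H_r(x)$ vanishes. Moreover,
$H_0(x)=\sum_y\eta_0(y)(\one\{x<y\}-\one\{y\ge0\})$. We thus obtain, for
any initial configuration,
\begin{equation}
\label{duh}
H_t(n)=\sum_yb_{t,n}(y)\,\eta_0(y)
+\sum_x\int_0^tq_{t-r}(n,x)\{\eta_{r-}(x)-\eta_{r-}(x+1)\}\,d\tN_x(r)\;,
\end{equation}
where
\[
b_{t,n}(y)=\sum_{x<y}q_t(n,x)-\one\{y\ge0\}\;.
\]
All the sums in this computation converge absolutely. Indeed, for fixed
$N$ and uniformly in $r\le t$, the tails of $q_r(n,\cdot)$ are bounded
by Poisson tails, while $|H_r(x)|\le\cN_{-1}(t)+|x|+1$.

The facts we need about $q$ are proved in Section \ref{sec:kernel}.

\begin{lemma}
\label{ker}
\textup{(a)} $N\xi_x\,q_t(n,x)\le C(\eps)\,t^{-1/2}$ for all $N$, $n$,
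$x$ and $t>0$.

\textup{(b)} If $t>0$ and $n/N\to v$, the image of $q_t(n,\cdot)$ under
$x\mapsto x/N$ converges weakly to $p_t(v,w)\,dw$.

\textup{(c)} If in addition $x/N\to w$, then
$N\xi_x\,q_t(n,x)\to\gamma^{-1}p_t(v,w)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $\theta\in\R^k$ and write $b_i=b_{t_i,n_i}$,
$\beta_i=\beta_{t_i,v_i}$. By \eqref{duh},
\[
N^{-1/2}\sum_i\theta_i\{H_{t_i}(n_i)-\E[H_{t_i}(n_i)]\}=I+M\;,
\]
where
\[
I=N^{-1/2}\sum_y\sum_i\theta_i\,b_i(y)\,\{\eta_0(y)-\rho^N_0(y)\}
\]
and $M$ is as in Lemma \ref{mclt}, with $T=\max_it_i$ and
\[
a_x(r)=N^{-1/2}\sum_i\theta_i\,\one\{r\le t_i\}\,q_{t_i-r}(n_i,x)\,
\{\eta_{r-}(x)-\eta_{r-}(x+1)\}\;.
\]

\emph{The mean and the initial term.} By Lemma \ref{ker}(b),
$b_i(\lfloor Nw\rfloor)\to\beta_i(w)$ for every $w$. The walk with
kernel $q$ is a martingale whose total jump rate is at most $2N^2/\eps$,
so $q_{t_i}(n_i,\cdot)$ has second moment at most $CN^2$. By Chebyshev's
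inequality, $|b_i(\lfloor Nw\rfloor)|\le C/(1+w^2)$. Dominated
convergence now gives
\begin{gather*}
N^{-1}\E[H_{t_i}(n_i)]=N^{-1}\sum_yb_i(y)\rho^N_0(y)
\longrightarrow h(t_i,v_i)\;,\\
\E[I^2]\longrightarrow\int_\R\Big(\sum_i\theta_i\beta_i(w)\Big)^2
\chi(\rho_0(w))\,dw\;.
\end{gather*}
The terms of $I$, indexed by $y$, are independent, centered and bounded
by $CN^{-1/2}$. By Lindeberg's theorem, $I$ converges in law to a
centered Gaussian with this limiting variance. This accounts for the
first line of \eqref{cov}.

\emph{The martingale term.} Since $q$ is a probability kernel,
$\sum_x|a_x|\le CN^{-1/2}$. The bracket is
$V=\sum_{i,j}\theta_i\theta_j\int_0^{t_i\wedge t_j}Q^{ij}_r\,dr$, where
\[
Q^{ij}_r=\sum_xq_{t_i-r}(n_i,x)\,\zeta^j_r(x)\;,\qquad
\zeta^j_r(x)=N\xi_x\,q_{t_j-r}(n_j,x)\,\{\eta_r(x)-\eta_r(x+1)\}^2\;.
\]
By Lemma \ref{ker}(a), $\zeta^j_r(x)$ and $Q^{ij}_r$ lie between $0$ and
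$C(t_j-r)^{-1/2}$. This bound is integrable in $r$, so $V\le C$.

Fix $i$, $j$ and $0<r<t_i\wedge t_j$, and put
$F(w)=2\gamma^{-1}p_{t_j-r}(v_j,w)\chi(\rho(r,w))$. Expand the square in
$\zeta^j_r(x)$ as $\eta_r(x)+\eta_r(x+1)-2\eta_r(x)\eta_r(x+1)$. If
$x/N\to w$ and $x'/N\to w'\ne w$, the sites $x,x+1,x',x'+1$ are
eventually distinct. Theorem \ref{t1} and Lemma \ref{ker}(c) then give
\[
\E[\zeta^j_r(x)]\to F(w)\;,\qquad
\E[\zeta^j_r(x)\,\zeta^j_r(x')]\to F(w)F(w')\;.
\]
Average the first quantity against $q_{t_i-r}(n_i,\cdot)$, and the
second against the product of two copies of this law. By Lemmas
\ref{ker}(b) and \ref{map}, $\E[Q^{ij}_r]\to\ell^{ij}_r$ and
$\E[(Q^{ij}_r)^2]\to(\ell^{ij}_r)^2$, where
\[
\ell^{ij}_r=\int_\R p_{t_i-r}(v_i,w)\,F(w)\,dw\;.
\]
Thus $Q^{ij}_r\to\ell^{ij}_r$ in $L^2$. By dominated convergence in $r$,
$V$ converges in $L^1$ to
$\sum_{i,j}\theta_i\theta_j\int_0^{t_i\wedge t_j}\ell^{ij}_r\,dr$, which
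accounts for the second line of \eqref{cov}. Lemma \ref{mclt} now yields
\[
\E[e^{\ii(I+M)}]\longrightarrow
\exp\Big\{-\frac12\sum_{i,j}\theta_i\theta_j\,E[Y_iY_j]\Big\}\;.\qedhere
\]
\end{proof}

\section{Central limit theorem for the tagged particle}
\label{sec:tag}

\begin{proof}[Proof of Theorem \ref{t3}]
At all times, $H_t(X^N_t-1)=0$ and $H_t(X^N_t)=-1$. Indeed, this holds
at time $0$, it is preserved when the tagged particle jumps, and no
other particle can cross a bond adjacent to the tagged one. Since $H_t$
is nonincreasing,
\begin{equation}
\label{tag}
\{X^N_t>n\}=\{H_t(n)\ge0\}\;,\qquad n\in\Z\;.
\end{equation}

Let $h^N_t(x)=\E[H_t(x)]$, so that
$h^N_t(x-1)-h^N_t(x)=\rho^N_t(x)\in[0,1]$. The middle term in \eqref{uN}
is $\E[J_t]$. Therefore \eqref{uN} reads
\begin{equation}
\label{sign}
h^N_t(u^N_t)\ge0>h^N_t(u^N_t+1)\;.
\end{equation}
For $t=0$ this gives $u^N_0=-1$, and $W^N_0\to0$. We may thus assume
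that all the times are positive.

Let $t>0$. By Theorem \ref{t2}, $N^{-1}h^N_t(\lfloor Nv\rfloor)$
converges to $h(t,v)$, which is positive for $v<u_t$ and negative for
$v>u_t$. As $h^N_t$ is nonincreasing, \eqref{sign} has a unique solution
for large $N$, and $u^N_t/N\to u_t$. Also, $0\le h^N_t(u^N_t)<1$.

Fix $a\in\R$ and let $n=u^N_t+\lfloor a\sqrt N\rfloor$, so that
$n/N\to u_t$. By Theorem \ref{t1}, $\rho^N_t(y_N)\to\rho(t,u_t)$ along
every sequence with $y_N/N\to u_t$. The convergence is therefore uniform
over the sites between $u^N_t$ and $n$, and
\[
-\frac{h^N_t(n)}{\sqrt N}
=\frac1{\sqrt N}\sum_{y=u^N_t+1}^{n}\rho^N_t(y)
-\frac{h^N_t(u^N_t)}{\sqrt N}\longrightarrow a\,\rho(t,u_t)\;.
\]
On the other hand, by \eqref{tag},
\[
\{W^N_t>a\}=\{X^N_t>n\}
=\Big\{\frac{H_t(n)-h^N_t(n)}{\sqrt N}\ge-\frac{h^N_t(n)}{\sqrt N}\Big\}\;.
\]

Use this for $k$ pairs $(t_i,a_i)$, and apply Theorem \ref{t2} with
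$v_i=u_{t_i}$. A centered Gaussian variable has no atom outside the
origin, so for all nonzero $a_1,\dots,a_k$,
\[
\PP\big[W^N_{t_i}>a_i\text{ for all }i\big]\longrightarrow
P\big[Y_i/\rho(t_i,u_{t_i})>a_i\text{ for all }i\big]\;.
\]
Such vectors $(a_i)$ are dense in $\R^k$. Hence $(W^N_{t_i})_i$
converges in law to $(Y_i/\rho(t_i,u_{t_i}))_i$. Finally,
$\beta_{t,u_t}(w)$ equals $P[Z_t\le w]$ for $w<0$ and $-P[Z_t\ge w]$ for
$w\ge0$, so \eqref{cov} is the stated covariance.
\end{proof}

\section{Kernel estimates}
\label{sec:kernel}

Only Lemma \ref{ker} is left. We use Proposition \ref{stir} and the
identity \eqref{duh}, neither of which depends on it.

\begin{proof}[Proof of Lemma \ref{ker}]
(a) Let $g_t(x)=N\xi_x\,q_t(n,x)$. The forward equation for $q$ reads
$\partial_tg_t(x)=N^2\xi_x\Delta g_t(x)$. Set
\[
A(t)=\sum_x\frac{g_t(x)^2}{N\xi_x}\;,\qquad
D(t)=N\sum_x\{g_t(x+1)-g_t(x)\}^2\;.
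\]
For fixed $N$ the generator is bounded on $\ell^2(\Z)$, so we may
differentiate and sum by parts:
\[
A'=-2D\;,\qquad D'=-2N^3\sum_x\xi_x\,(\Delta g_t(x))^2\le0\;.
\]
Since $A=\sum_xq_t(n,x)g_t(x)$, we have $A\le\|g_t\|_\infty$. By the
Cauchy--Schwarz inequality,
\begin{equation}
\label{sob}
\|g_t\|_\infty^4\le\Big(\sum_x\big|g_t(x+1)^2-g_t(x)^2\big|\Big)^2
\le4\eps^{-1}A\,D\;.
\end{equation}
Hence $A^3\le4D/\eps$, that is, $(A^{-2})'=4D/A^3\ge\eps$. It follows
that $A(t)\le(\eps t)^{-1/2}$. As $D$ is nonincreasing,
$tD(t)\le2\int_{t/2}^tD\le A(t/2)$, so that
\begin{equation}
\label{D}
D(t)\le C(\eps)\,t^{-3/2}\;.
\end{equation}
Inserting both bounds in \eqref{sob} proves (a).

(b) Apply \eqref{duh} to the configuration with a single particle, at
$y$. Its height function is $H_t(n)=\one\{S_t(y)>n\}-\one\{y\ge0\}$.
Taking expectations,
\[
\sum_{x<y}q_t(n,x)=\PP[S_t(y)>n]\;.
\]
If $y/N\to w$, Proposition \ref{stir} with $k=1$ shows that the right
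side converges to
$\int_v^\infty p_t(w,z)\,dz=\int_{-\infty}^wp_t(v,z)\,dz$.

(c) Fix $\delta>0$ and let
$\Lambda=\{x,\dots,x+\lfloor\delta N\rfloor\}$. By the Cauchy--Schwarz
inequality, $|g_t(y)-g_t(x)|\le\sqrt{\delta D(t)}$ for $y\in\Lambda$.
The ratio
\[
\frac{\sum_{y\in\Lambda}q_t(n,y)}{\sum_{y\in\Lambda}(N\xi_y)^{-1}}
\]
is a weighted average of $g_t$ over $\Lambda$. By \eqref{D}, it differs
from $g_t(x)$ by at most $C(\eps,t)\sqrt\delta$. By (b) and \eqref{env},
it converges to $(\gamma\delta)^{-1}\int_w^{w+\delta}p_t(v,z)\,dz$ as
$N\to\infty$. Letting $\delta\downarrow0$ proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} R. Arratia, The motion of a tagged particle in the simple
symmetric exclusion system on $\Z$. Ann. Probab. 11 (1983), 362--373.

\bibitem{BRS} M. Bal\'azs, F. Rassoul-Agha, T. Sepp\"al\"ainen, The
random average process and random walk in a space-time random
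environment in one dimension. Comm. Math. Phys. 266 (2006), 499--545.

\bibitem{BBL} J. Borcea, P. Br\"and\'en, T. M. Liggett, Negative
dependence and the geometry of polynomials. J. Amer. Math. Soc. 22
(2009), 521--567.

\bibitem{DF} A. De Masi, P. A. Ferrari, Flux fluctuations in the one
dimensional nearest neighbors symmetric simple exclusion process.
J. Stat. Phys. 107 (2002), 677--683.

\bibitem{DP} A. De Masi, E. Presutti, \emph{Mathematical Methods for
Hydrodynamic Limits}. Lecture Notes in Math. 1501, Springer, 1991.

\bibitem{EFX} D. Erhard, T. Franco, T. Xu, Nonequilibrium joint
fluctuations for current and occupation time in the symmetric exclusion
process. arXiv:2304.13790.

\bibitem{F} A. Faggionato, Bulk diffusion of 1D exclusion process with
bond disorder. arXiv:math/0601076.

\bibitem{H} T. E. Harris, Nearest-neighbor Markov interaction processes
on multidimensional lattices. Adv. Math. 9 (1972), 66--89.

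\bibitem{JL1} M. D. Jara, C. Landim, Nonequilibrium central limit
theorem for a tagged particle in symmetric simple exclusion. Ann. Inst.
H. Poincar\'e Probab. Statist. 42 (2006), 567--577.

\bibitem{JL2} M. D. Jara, C. Landim, Quenched non-equilibrium central
limit theorem for a tagged particle in the exclusion process with bond
disorder. Ann. Inst. H. Poincar\'e Probab. Statist. 44 (2008), 341--361;
arXiv:math/0603653.

\bibitem{KK} K. Kawazu, H. Kesten, On birth and death processes in
symmetric random environment. J. Stat. Phys. 37 (1984), 561--576.

\bibitem{L} T. M. Liggett, Distributional limits for the symmetric
exclusion process. Stochastic Process. Appl. 119 (2009), 1--15.

\bibitem{Nag} K. Nagy, Symmetric random walk in random environment in
one dimension. Period. Math. Hungar. 45 (2002), 101--120.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and
elliptic equations. Amer. J. Math. 80 (1958), 931--954.

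\bibitem{PS} M. Peligrad, S. Sethuraman, On fractional Brownian motion
limits in one dimensional nearest-neighbor symmetric simple exclusion.
ALEA 4 (2008), 245--255.

\bibitem{RV} H. Rost, M. E. Vares, Hydrodynamics of a one-dimensional
nearest neighbor model. Contemp. Math. 41 (1985), 329--342.

\bibitem{SZ} T. Sepp\"al\"ainen, Y. Zhai, Hammersley's harness process:
invariant distributions and height fluctuations. arXiv:1504.07139.

\bibitem{V} A. Vandenberg-Rodes, A limit theorem for particle current in
the symmetric exclusion process. Electron. Commun. Probab. 15 (2010),
240--252.

\end{thebibliography}

\end{document}
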